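\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ep}{\varepsilon}
\newcommand{\eop}{\hfill$\square$\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}
\newtheorem{definit}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title{The complete asymptotic expansion of the discrete power function $Z^a$ on rhombic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\smallskip\noindent
Bobenko and Its found the leading asymptotics of the discrete power function $Z^a$ on the square grid for $0<a<2$. We obtain the expansion to all orders, with coefficients in closed form, for complex $a$ and arbitrary rhombic lattices. The remainder estimate is uniform in the lattice, in the exponent and in the order of truncation. Up to an absolute constant, both the estimate and its range $|a|\le |z|/C$ are best possible.

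\section{Introduction.}

Circle patterns have served as a nonlinear discrete model of holomorphic functions since the work of Thurston and Schramm \cite{Sch}. In the formulation of Bobenko and Pinkall \cite{BP}, a map $f:\Z^2\to\C$ is discrete conformal if every elementary quadrilateral has cross-ratio $-1$. A basic example is the power function $Z^a$, $0<a<2$, introduced in \cite{Bob}. It describes an orthogonal circle pattern which is immersed \cite{AB} and in fact embedded \cite{Aga}.

The construction extends to other lattices. Let $\HH\subset\C$ be an open half-plane whose boundary passes through the origin, and fix a branch of the logarithm in $\HH$. Let $\omega_1,\dots,\omega_d\in\HH$ be distinct. For $f:\Z_+^d\to\C$, denote the shift in the $j$-th direction by a subscript $j$. The cross-ratio system is
\begin{equation}\label{cr}
\frac{(f-f_j)(f_{jk}-f_k)}{(f_j-f_{jk})(f_k-f)}=\frac{\omega_j^2}{\omega_k^2},\qquad j\ne k.
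\end{equation}

\begin{definit}\label{def}
The discrete power function $Z^a$ is the solution of (\ref{cr}) which takes the value $\omega_j^aA_n$ at the $n$-th point of the $j$-th coordinate axis, where
\begin{equation}\label{axis}
A_{2k+1}=\prod_{i=1}^k\frac{2i+a}{2i-a},\qquad A_{2k}=\frac{2k}{2k+a}\,A_{2k+1},\qquad k\ge0 .
\end{equation}
Its values are regarded as meromorphic functions of $a\in\C$.
\end{definit}

The numbers (\ref{axis}) solve the isomonodromic constraint of \cite{Bob,AB} on an axis. Hence $(\omega_1,\omega_2)=(1,i)$ gives the original map $Z^a_{n,m}$. Three unit vectors give the hexagonal patterns of \cite{BH,AB2}. The power functions on quasicrystallic rhombic embeddings \cite{BMS,Bue2} are assembled, sector by sector, from the maps of Definition \ref{def} with $|\omega_j|=1$.

For the square grid and fixed $0<a<2$, Bobenko and Its \cite{BI} proved a conjecture of \cite{AB}:
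\begin{equation}\label{BI}
Z^a_{n,m}=c(a)\Bigl(\frac{n+im}2\Bigr)^a\Bigl(1+O\Bigl(\frac1{n^2+m^2}\Bigr)\Bigr),\qquad c(a)=\frac{\Gamma(1-a/2)}{\Gamma(1+a/2)} .
\end{equation}
They also showed that this persists for complex $a$ near $0$ and $1$. Earlier, Agafonov \cite{Aga2} had found the growth along diagonals, without the constant, and had remarked that his method carries over to hexagonal patterns. Ando, Hay, Kajiwara and Masuda \cite{AHKM} gave determinant formulae for $d=2$ and complex $a$. In \cite{BIOW}, several higher terms for the discrete Painlev\'e variable on the main diagonal were computed by formal matching. As far as we know, (\ref{BI}) is the strongest asymptotic result available.

Our aim is to replace (\ref{BI}) by a complete and uniform expansion. We encode a point $(n_1,\dots,n_d)$ by its list of {\it labels} $\alpha_1,\dots,\alpha_N$, in which $\omega_j$ occurs $n_j$ times, and put
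$$
p_k=\sum_{j=1}^N\alpha_j^k\quad(k\in\Z),\qquad z=p_1,\qquad
b=\begin{cases}a,&N\text{ odd},\\ a-2,&N\text{ even}.\end{cases}
$$
Thus $z$ is the position of the point in the undeformed lattice.

The coefficients of the expansion are defined as follows. Let $H_j=0$ for $j<0$. For $j\ge0$ and a partition $\lambda$ with $\ell(\lambda)$ parts, let
$$
H_j(\sigma)=\prod_{i=1}^j\frac{\sigma^2-(2i-1)^2}{8i},\qquad
H_\lambda(\sigma)=\det\bigl[H_{\lambda_i-i+j}(\sigma-2j+2)\bigr]_{i,j=1}^{\ell(\lambda)} .
$$
Write the skew Schur function $s_{\lambda/\kappa}$ as a polynomial in the power sums, and let $s^\pm_{\lambda/\kappa}$ be its value at $(0,0,p_{\pm3},0,p_{\pm5},0,\dots)$. Consider the formal sum over triples of partitions
\begin{equation}\label{T}
T(\sigma,\tau)=\sum_{\lambda,\mu,\kappa}(-1)^{|\kappa|}\,
\frac{H_\lambda(\sigma)H_\mu(\tau)}{p_1^{|\lambda|}\,p_{-1}^{|\mu|}}\;s^+_{\lambda/\kappa}\,s^-_{\mu/\kappa'},
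\end{equation}
where $\kappa'$ is the conjugate of $\kappa$. Give every $p_k$ degree one. Each monomial in (\ref{T}) then has even degree, at most $-\frac23(|\lambda|+|\mu|)$. Hence only finitely many terms have a given degree, and we may define $F_k$ to be the part of degree $-2k$ in
\begin{equation}\label{F}
\log T(a+2,b)-\log T(a-2,b)=F_1+F_2+\dotsb .
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Let $\alpha_1,\dots,\alpha_N$ be unit vectors in $\HH$, let $a\in\C$, and let $K\ge1$ be an integer. If $|z|\ge C_0(K+|a|)$, then
\begin{equation}\label{exp}
Z^a=c(a)\Bigl(\frac z2\Bigr)^a\exp\bigl(F_1+\dots+F_{K-1}+R_K\bigr),\qquad
|R_K|\le|a|\left(\frac{C_0(K+|a|)}{|z|}\right)^{2K}.
\end{equation}
The first coefficient is
\begin{equation}\label{F1}
F_1=-\frac{a(a^2-1)}{24}\,\frac{p_3}{p_1^3}-\frac{a(b^2-1)}{8\,p_1p_{-1}} .
\end{equation}
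The same holds for labels of arbitrary length taken from a compact subset of $\HH$, with $C_0$ depending only on this subset.
\end{theorem}

When $a$ is a nonzero even integer, $c(a)$ has a pole or a zero, and (\ref{exp}) refers to the quotient $Z^a/c(a)$. The theorem includes the assertion that this quotient is finite and nonzero in the stated range.

For unit labels there is no condition on the number of directions or on the angles between them, so the rhombi may be arbitrarily flat. On the square grid, with $z=n+im$ and any fixed complex $a$, we get
$$
Z^a_{n,m}=c(a)\Bigl(\frac z2\Bigr)^a\left(1-\frac{a(a^2-1)}{24}\,\frac{\bar z}{z^3}
-\frac{a(a-1)\bigl(a-1-2(-1)^{n+m}\bigr)}{8|z|^2}+O\bigl(|z|^{-4}\bigr)\right).
$$
The term that alternates in sign distinguishes the centres of the circles from their intersection points. Taking $K$ to be a small multiple of $|z|$ in (\ref{exp}) makes the error exponentially small. Taking $K=1$ shows that $Z^a\sim c(a)(z/2)^a$ whenever $|a|=o(|z|^{2/3})$.

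In Appendix C we show that the exponent $2/3$, the dependence of the bound (\ref{exp}) on $K$ and on $a$, and the range $|a|\le |z|/C_0$ are all sharp. We do not determine the best value of $C_0$.

The proof follows the general plan of the steepest descent method of Deift and Zhou \cite{DZ}. From \cite{BI} we take the idea of matching two Bessel parametrices, one at zero and one at infinity. There are three main differences. We work with a scalar problem, which comes from rational interpolation and treats all lattices and both parities together. We choose the arguments of the Bessel functions by solving a nonlinear equation, and this allows $|a|$ to be comparable with $|z|$. Finally, we make the approximate solution analytic in an auxiliary parameter, so that the remainder is controlled by Cauchy's inequalities.

The closed form (\ref{F}) is found from the odd integer values of $a$, where $Z^a$ is a ratio of Koike's universal characters \cite{Koi} of staircase partitions. These characters are known to give algebraic solutions of the sixth Painlev\'e equation and of the Garnier system \cite{Mas,Tsu}. Staircase Schur functions and determinants built from the numbers $H_j$ also occur in the generalized Brezin--Gross--Witten model \cite{Al}.

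Section \ref{s2} sets up the scalar problem and Section \ref{s3} proves Theorem \ref{main}, with two auxiliary propositions deferred to Appendices A and B. Section \ref{s4} gives the consequences for the discrete logarithm and Green's function.

\section{The interpolation representation for $Z^a$.}\label{s2}

\subsection{Rational interpolation of $x^a$.}

Given a list of $N$ labels, put $k=\lfloor N/2\rfloor$. We look for a monic polynomial $Q$ of degree $k$ and a polynomial $P$ of degree at most $k$, with $P(0)=0$ if $N$ is even, such that
\begin{equation}\label{G}
G(x)=x^aQ(x^2)-P(x^2)
\end{equation}
vanishes at $\alpha_1,\dots,\alpha_N$, counted with multiplicity.

This is a system of $N$ linear equations in $N$ unknowns, and its determinant is entire in $a$. At $a=1$ the unknown coefficients multiply $N$ consecutive powers of $x$, so the determinant is a nonzero confluent Vandermonde determinant. Therefore $P$ and $Q$ exist, are unique, and are meromorphic in $a$. At $a=1$ the function $G$ equals $\prod(x-\alpha_j)$ for odd $N$ and $x\prod(x-\alpha_j)$ for even $N$.

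\begin{prop}\label{interp}
$Z^a$ is the coefficient of $x^{2k}$ in $P(x^2)$.
\end{prop}

For the square grid this is essentially a restatement of the monodromy problem of \cite[Theorem 2]{BI}. The coefficient in question is a reciprocal difference in the sense of Thiele \cite{Thi}; see \cite{Yam} for the related Pad\'e approach to Painlev\'e equations.

\medskip\noindent{\it Proof.}
Call the coefficient $f$, and mark with a tilde the objects belonging to the list with one more label $\alpha$. The polynomial
$$
(P\tilde Q-\tilde PQ)(x^2)=\tilde G(x)Q(x^2)-G(x)\tilde Q(x^2)
$$
has degree at most $N$ in $x^2$, and its coefficient of $x^{2N}$ is $f-\tilde f$. It vanishes at $\alpha_1,\dots,\alpha_N$. Since $x\mapsto x^2$ is univalent in $\HH$, it equals $(f-\tilde f)\prod_{j\le N}(x^2-\alpha_j^2)$. Let $W=Q(0)/\prod\alpha_j$ for even $N$ and $W=P(0)/\prod\alpha_j$ for odd $N$. Setting $x=0$, we obtain in both cases
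$$
\tilde f-f=\alpha\,W\tilde W .
$$
At $a=1$ we have $f=z$, so no $W$ vanishes identically in $a$. Substitution of the last identity into the left side of (\ref{cr}) gives $\omega_j^2/\omega_k^2$.

On an axis we may assume, by homogeneity, that all labels equal $1$. Write $G=\sum c_ex^e$, where $e$ runs over the $N+1$ exponents in (\ref{G}). The conditions become $\sum c_ee^j=0$ for $0\le j<N$, so $c_e$ is proportional to $\prod_{e'\ne e}(e-e')^{-1}$. Then $f=-c_{2k}/c_{a+2k}=A_N$.

Finally, (\ref{cr}) is a linear equation for $f_{jk}$, and its leading coefficient does not vanish at $a=1$. Thus the values on the axes determine the solution, as a meromorphic function of $a$.
\eop

\subsection{The scalar Riemann--Hilbert problem.}

Put $r=|z|$ and
$$
B(x)=\prod_{j=1}^N\frac{\alpha_j-x}{\alpha_j+x}.
$$
Rotating all labels through an angle $\varphi$ multiplies $Z^a$ and $z^a$ by $e^{ia\varphi}$ and leaves each $F_k$ unchanged. We use this freedom to make $B$ small on the positive axis.

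\begin{lemma}\label{rot}
After a suitable rotation the labels lie in $|\arg x|<3\pi/4$, the branch of the logarithm is the principal one, and
\begin{equation}\label{adm}
\Lambda^{-1}\le|\alpha_j|\le\Lambda,\qquad |p_{\pm k}|\le\Lambda^kr\ \ (k\ge1\text{ odd}),\qquad
|B(x)|\le e^{-r\min(x,1/x)/\Lambda}\ \ (x>0).
\end{equation}
For unit labels one can take $\Lambda=5$. For labels in a compact subset of $\HH$, the constant $\Lambda$ depends only on the subset.
\end{lemma}

\noindent{\it Proof.}
First rotate $\HH$ to the right half-plane. In the compact case $r$ is comparable with $N$, and (\ref{adm}) follows from $|\frac{\alpha-x}{\alpha+x}|^2=1-4x\Re\alpha/|\alpha+x|^2$.

Now let $\alpha_j=e^{i\theta_j}$ with $|\theta_j|<\pi/2$. For odd $k\ge1$, the function $e^{ik\theta}-i^{k-1}e^{i\theta}$ vanishes at $\theta=\pm\pi/2$ and has derivative of modulus at most $k+1$. It is therefore bounded by $\frac\pi2(k+1)\cos\theta$. Summing over $j$ gives $|p_{\pm k}|\le r+\pi k\Re z\le5kr$.

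For $x>0$ put $\tau=2x/(1+x^2)\ge\min(x,1/x)$ and $\psi(s)=\artanh(\tau s)$. Then
$$
-\log|B(xe^{i\varphi})|=\sum_j\psi\bigl(\cos(\theta_j-\varphi)\bigr).
$$
If $|\Im z|\le3\Re z$, take $\varphi=0$. The sum is at least $\tau\Re z\ge\tau r/\sqrt{10}$.

If $\Im z>3\Re z$, take $\varphi=\pi/4$. We have
$$
\psi\bigl(\cos(\theta-\pi/4)\bigr)\ge\psi\bigl(\sin\theta/\sqrt2\bigr)\ge\psi\bigl(1/\sqrt2\bigr)\sin\theta-\sqrt2\,\tau\cos\theta .
$$
For $\theta\le0$ the second inequality holds because $\psi$ is odd and is convex on $[0,1)$. For $\theta\ge0$ it holds because $\psi'\le2\tau$ on $[0,1/\sqrt2]$ and $1-\sin\theta\le\cos\theta$. The sum is thus at least $\tau(\Im z-2\Re z)/\sqrt2\ge\tau r/\sqrt{20}$. The case $\Im z<-3\Re z$ is symmetric. It remains to rotate the labels through $-\varphi$.
\eop

From now on we assume (\ref{adm}). Letting $x\to0$ and $x\to\infty$ in its last inequality gives $\Re p_{\pm1}\ge r/(2\Lambda)$. Hence, for some $\vartheta\in(0,1/2]$ depending only on $\Lambda$,
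\begin{equation}\label{p1}
r/(2\Lambda)\le|p_{\pm1}|\le\Lambda r,\qquad|\arg p_{\pm1}|\le\pi/2-2\vartheta .
\end{equation}

We temporarily exclude a discrete set of exponents: the even integers and the zeros of the determinant of the interpolation problem. Define
$$
u(x)=\frac{x^{(1+b)/2-a}\,G(x)}{\prod_j(x-\alpha_j)} .
$$
This function is holomorphic for $x\neq0$, $|\arg x|\le\pi$. Its numerator is $x^{(1+b)/2}$ times an even polynomial plus $x^{(1-b)/2}$ times another. Therefore
\begin{equation}\label{jump}
u(e^{i\pi}x)-u(e^{-i\pi}x)=2i\cos\frac{\pi b}2\;B(x)\,u(x),\qquad x>0 .
\end{equation}

We attach the index $+$ to the point $x=\infty$, with local coordinate $t=1/x$, and the index $-$ to the point $x=0$, with local coordinate $t=x$. Put
$$
\nu_+=\frac a2,\qquad\nu_-=\frac b2,\qquad
\xi_\pm(t)=\sum_j\artanh(\alpha_j^{\pm1}t)=\sum_{k\ge1\text{ odd}}\frac{p_{\pm k}}k\,t^k .
$$
From $1-s=(1-s^2)^{1/2}e^{-\artanh s}$ and Proposition \ref{interp} we obtain, for $0<|t|<1/\Lambda$,
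\begin{equation}\label{loc}
u=e^{\xi_\pm}\bigl(t^{1/2-\nu_\pm}E_{\pm,1}(t)+t^{1/2+\nu_\pm}E_{\pm,2}(t)\bigr),\qquad
E_{+,1}(0)=1,\quad E_{+,2}(0)=-Z^a,
\end{equation}
where the functions $E_{\pm,i}$ are even and holomorphic in $|t|<1/\Lambda$. Relations (\ref{jump}) and (\ref{loc}) form the Riemann--Hilbert problem that we shall analyse.

\section{Asymptotic analysis.}\label{s3}

Superscripts $e$ and $o$ will denote the even and odd parts of a function.

\subsection{The Bessel model.}

Let $\mathrm K_\nu$ be the modified Bessel function of the second kind, and put $w(\zeta)=\sqrt{2\zeta/\pi}\,\mathrm K_\nu(\zeta)$. Then \cite[Chapter 10]{DLMF}
\begin{equation}\label{ode}
w''=(1+\beta\zeta^{-2})w,\qquad\beta=\nu^2-\tfrac14,
\end{equation}
and $w\sim e^{-\zeta}$ as $\zeta\to\infty$ in closed subsectors of $|\arg\zeta|<3\pi/2$. For $\nu\notin\Z$,
\begin{equation}\label{w12}
w=w_1+w_2,\qquad
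w_1=\frac{2^{\nu}\Gamma(\nu)}{\sqrt{2\pi}}\,\zeta^{1/2-\nu}(1+\dotsb),\qquad
w_2=\frac{2^{-\nu}\Gamma(-\nu)}{\sqrt{2\pi}}\,\zeta^{1/2+\nu}(1+\dotsb).
\end{equation}
Here the brackets are even entire functions, and $w_1,w_2$ are independent solutions of (\ref{ode}).

The function $y=1+w'/w$ satisfies the Riccati equation
\begin{equation}\label{ric}
y'+y^2-2y=\beta\zeta^{-2}.
\end{equation}
This equation has a unique formal solution $\sum_{j\ge2}y_j\zeta^{-j}$. The $y_j$ are polynomials in $\beta$, and $y_2=-\beta/2$. For an integer $q\ge2$ put
$$
Y(\zeta)=\sum_{j=2}^qy_j\zeta^{-j},\qquad S(\zeta)=-\sum_{j=2}^q\frac{y_j}{j-1}\,\zeta^{1-j},
$$
so that $S'=Y$.

\begin{prop}\label{bessel}
Let $|\beta|\le q^2$.

(a) Let $\zeta$ be a number, or an invertible element of a Banach algebra, with $\|\zeta^{-1}\|\le1/(4q)$. Then $S^o(\zeta)$ has norm at most $q^2\|\zeta^{-1}\|$, while $Y(\zeta)$, $Y^e(\zeta)$ and $S^e(\zeta)$ have norm at most $q^2\|\zeta^{-1}\|^2$.

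(b) There is a constant $C$ depending only on $\vartheta$ such that, for $|\arg\zeta|\le3\pi/2-\vartheta$ and $|\zeta|\ge Cq$,
$$
w=e^{-\zeta+S(\zeta)+\rho_1},\qquad w'/w=-1+Y(\zeta)+\rho_2,\qquad|\rho_1|,|\rho_2|\le(Cq/|\zeta|)^q .
$$
\end{prop}

The proof is given in Appendix A. We write $w_\pm,\beta_\pm,Y_\pm,S_\pm$ for these objects when $\nu=\nu_\pm$, and we choose
\begin{equation}\label{par}
q=2K+\lceil|a|\rceil,\qquad\ep_0=\frac r{Mq}.
\end{equation}
Then $|\beta_\pm|\le q^2$ and $|1\pm a|\le q$. In the rest of this section $C$ denotes constants that depend only on $\Lambda$. The number $M$ also depends only on $\Lambda$, and is taken large in comparison with all of them. We assume that $\ep_0\ge2$.

\subsection{The local variables and the $g$-function.}

Let $\mathcal W$ be the Banach algebra of Laurent series with the norm $\|\sum c_kt^k\|=\sum|c_k|\delta^k$. By (\ref{adm}) and (\ref{p1}) we can fix $\delta\in(0,1/(2\Lambda))$, depending only on $\Lambda$, so that
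$$
\|\xi_\pm/(p_{\pm1}t)-1\|\le\vartheta/4 .
$$
For $f=\sum c_kt^k$ put
$$
\Pi f=\sum_{k\ge0}c_kt^k,\qquad\Pi^*f=\sum_{k\ge1}c_{-k}t^k .
$$
Both operators have norm at most one on $\mathcal W$ and on $L^2(|t|=\delta)$.

The natural argument for $w_\pm$ would be $\xi_\pm$. However, $S_\pm(\xi_\pm)$ is not small when $a$ is large, and we correct the argument to compensate for this. For a complex parameter $\ep$, consider the following system for a pair of odd power series $\phi_\pm\in\mathcal W$:
\begin{equation}\label{phi}
\phi_\pm=\ep\,\Pi S^o_\pm(\zeta_\pm)-\ep\,\Pi^*S^o_\mp(\zeta_\mp),\qquad\zeta_\pm=\frac{\xi_\pm+\phi_\pm}\ep .
\end{equation}
Only $\zeta_\pm^{-1}$ enters, so the value $\ep=0$ is allowed. The original problem corresponds to $\ep=1$.

\begin{lemma}\label{gf}
For $|\ep|\le\ep_0$, system (\ref{phi}) has a solution which is holomorphic in $\ep$ and satisfies
\begin{equation}\label{phiest}
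\|\phi_\pm\|\le\frac{C|\ep|^2q^2}r\le\frac{Cr}{M^2},\qquad
\Bigl\|\frac{\xi_\pm+\phi_\pm}{p_{\pm1}t}-1\Bigr\|\le\frac\vartheta2,\qquad
\|\zeta_\pm^{-1}\|\le\frac{C|\ep|}r\le\frac C{Mq}.
\end{equation}
\end{lemma}

\noindent{\it Proof.}
The second and third bounds hold throughout the convex set $\|\phi_\pm\|\le\vartheta\delta|p_{\pm1}|/4$. By Proposition \ref{bessel}(a), the right side of (\ref{phi}) has norm at most $C|\ep|^2q^2/r$ there, so it maps this set into itself. The derivative of $\ep S^o_\pm(\zeta_\pm)$ with respect to $\phi_\pm$ is multiplication by $Y^e_\pm(\zeta_\pm)$, whose norm is at most $C/M^2$. The map is therefore a contraction. Its iterates, starting from zero, are holomorphic in $\ep$ and converge uniformly.
\eop

Take $\ep=1$. The function $S^o_\pm(\zeta_\pm(t))$ is odd, and its only singularity in $|t|<\delta$ is a pole at $t=0$. Let $g(x)$ be the sum of the two principal parts:
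$$
g(x)=\bigl(\Pi^*S_+^o(\zeta_+)\bigr)(x)+\bigl(\Pi^*S_-^o(\zeta_-)\bigr)(1/x).
$$
This is an odd Laurent polynomial. System (\ref{phi}) says exactly that, in both local coordinates,
\begin{equation}\label{g}
g=S^o_\pm(\zeta_\pm)-\phi_\pm=\xi_\pm-\zeta_\pm+S_\pm^o(\zeta_\pm),\qquad0<|t|\le\delta .
\end{equation}
On the circles $|t|=\delta/4$ this gives $|g|\le Cq^2/r\le Cq$. By the maximum principle, the same bound holds for $\delta/4\le|x|\le4/\delta$.

Put $v=ue^{-g}$. Then (\ref{jump}) becomes
\begin{equation}\label{vjump}
v(e^{i\pi}x)-v(e^{-i\pi}x)=\chi(x)v(x),\qquad\chi=2i\cos\frac{\pi b}2\;Be^{2g}.
\end{equation}
Since $r=Mq\ep_0$, it follows from (\ref{adm}) that
\begin{equation}\label{chi}
|\chi(x)|\le\exp\Bigl(Cq-\frac{\delta Mq\ep_0}{4\Lambda}\Bigr)\le\frac{\ep_0^{-q}}M,\qquad\frac\delta4\le x\le\frac4\delta .
\end{equation}

\subsection{Parametrices at $x=0$ and $x=\infty$.}

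\begin{lemma}\label{param}
Let $\ep=1$ and $\tilde z=z+\phi_+'(0)$. There are functions $h_\pm$, holomorphic in $|t|<\delta$ and continuous up to the boundary, such that
\begin{equation}\label{rep}
u=e^{\xi_\pm}\bigl(h_\pm^e\,w_\pm(\zeta_\pm)-h_\pm^o\,w_\pm'(\zeta_\pm)\bigr),\qquad0<|t|\le\delta .
\end{equation}
Moreover,
\begin{equation}\label{Zh}
Z^a=c(a)\Bigl(\frac{\tilde z}2\Bigr)^a\;\frac{2\tilde z\,h_+(0)-(1+a)h_+'(0)}{2\tilde z\,h_+(0)-(1-a)h_+'(0)} .
\end{equation}
\end{lemma}

\noindent{\it Proof.}
Drop the index $\pm$, and let $U_1=t^{1/2-\nu}E_1$ and $U_2=t^{1/2+\nu}E_2$ be the two terms in (\ref{loc}). The Wronskian $D=w_1w_2'-w_2w_1'$ is a nonzero constant, so the equations
$$
h^ew_i(\zeta)-h^ow_i'(\zeta)=U_i,\qquad i=1,2,
$$
have the solution
$$
h^e=(U_1w_2'-U_2w_1')/D,\qquad h^o=(U_1w_2-U_2w_1)/D .
$$
By (\ref{phiest}), $\zeta(t)/t$ is even, holomorphic and nonvanishing. The fractional powers of $t$ cancel in these formulae by (\ref{w12}). Hence $h^e$ is holomorphic and even, and $h^o$ is holomorphic and odd. Adding the two equations gives (\ref{rep}).

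At $x=\infty$ we have $\zeta=\tilde zt+O(t^3)$. Comparing the leading coefficients in the two equations gives
$$
1=\frac{2^\nu\Gamma(\nu)}{\sqrt{2\pi}}\,\tilde z^{1/2-\nu}\Bigl(h(0)-\frac{1-a}{2\tilde z}h'(0)\Bigr),\qquad
-Z^a=\frac{2^{-\nu}\Gamma(-\nu)}{\sqrt{2\pi}}\,\tilde z^{1/2+\nu}\Bigl(h(0)-\frac{1+a}{2\tilde z}h'(0)\Bigr).
$$
Since $-\Gamma(-\nu)/\Gamma(\nu)=c(a)$, this proves (\ref{Zh}).
\eop

For $|\ep|\le\ep_0$ define operators on $L^2(|t|=\delta)$ by
$$
\mathcal E_\pm(\ep)h=\bigl(e^{S^e_\pm(\zeta_\pm)}-1\bigr)h-e^{S_\pm^e(\zeta_\pm)}\,Y_\pm(\zeta_\pm)\,h^o .
$$
They are holomorphic in $\ep$ and are $O(\ep^2)$ at $\ep=0$. By Proposition \ref{bessel}(a) their norms are at most $C/M^2$.

Let again $\ep=1$, and let $\delta/4\le|t|\le\delta$ and $|\arg t|\le\pi$. By (\ref{p1}) and (\ref{phiest}) we have $|\arg\zeta_\pm|\le3\pi/2-\vartheta$ and $|\zeta_\pm|\ge Mq\ep_0/C$. Proposition \ref{bessel}(b), together with (\ref{g}) and (\ref{rep}), now gives
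\begin{equation}\label{vloc}
v=e^{S^e_\pm(\zeta_\pm)+\rho_1}\Bigl(h_\pm-\bigl(Y_\pm(\zeta_\pm)+\rho_2\bigr)h^o_\pm\Bigr),\qquad
|\rho_1|,|\rho_2|\le\frac{C\ep_0^{-q}}M .
\end{equation}

\subsection{Asymptotic solution of the Riemann--Hilbert problem.}

Let $\mathcal H$ be the space of pairs $h=(h_+,h_-)$ of functions in the Hardy space $H^2$ of the disc $|t|<\delta$. Denote its norm by $\|h\|_2$, and let ${\bf1}=(1,1)$. Define
$$
\bigl(\mathcal L(\ep)h\bigr)_\pm=-\Pi\,\mathcal E_\pm(\ep)h_\pm+\Pi^*\mathcal E_\mp(\ep)h_\mp,\qquad
h^{as}(\ep)=\bigl(I-\mathcal L(\ep)\bigr)^{-1}{\bf1}.
$$
Since $\|\mathcal L(\ep)\|\le C/M^2$, the function $h^{as}$ is holomorphic for $|\ep|\le\ep_0$, and $\|h^{as}-{\bf1}\|_2\le C/M^2$.

\begin{prop}\label{approx}
Let $h$ be the pair from Lemma \ref{param}. There is a number $c_0\ne0$ such that
$$
\|h/c_0-h^{as}(1)\|_2\le C\ep_0^{-q}/M .
$$
\end{prop}

\noindent{\it Proof.}
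Let $V$ be the maximum of $|v|$ on the positive segment $[\delta/4,4/\delta]$, and put
$$
J(x)=\frac1{2\pi i}\int_{-4/\delta}^{-\delta/4}\frac{\chi(-s)v(-s)}{s-x}\,ds .
$$
By (\ref{vjump}), the function $\tilde v=v-J$ is holomorphic in the annulus $\delta/4<|x|<4/\delta$. In this annulus (\ref{chi}) gives
\begin{equation}\label{J}
|J(x)|\le\frac{C\ep_0^{-q}V}M\,\log\frac{2\pi}{\pi-|\arg x|},
\end{equation}
and the logarithm is square integrable over each circle $|x|={\rm const}$.

We first bound $V$. By (\ref{vloc}) and Cauchy's formula for $h_\pm$, we have $|v|\le C\|h\|_2$ in the two regions $\delta/4\le|t|\le\delta/2$. Now apply Cauchy's formula to $\tilde v$, using the circles $|x|=\delta/3$ and $|x|=3/\delta$. Together with (\ref{J}), it gives $|v|\le C\|h\|_2+CV/M$ on $[\delta/2,2/\delta]$. Hence $V\le C\|h\|_2+CV/M$, and so $V\le C\|h\|_2$.

Let $\tilde v_\pm$ be the function $\tilde v$ written in the two local coordinates. By (\ref{vloc}) and (\ref{J}), on $|t|=\delta$,
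$$
\tilde v_\pm=h_\pm+\mathcal E_\pm(1)h_\pm+e_\pm,\qquad\|e_\pm\|_{L^2}\le C\ep_0^{-q}\|h\|_2/M .
$$
Let $c_0$ be the constant term of the Laurent series of $\tilde v$. Since $\tilde v_+(t)=\tilde v_-(1/t)$, we have $\Pi\tilde v_\pm=c_0+\Pi^*\tilde v_\mp$. This means that
$$
h_\pm-\bigl(\mathcal L(1)h\bigr)_\pm=c_0-\Pi e_\pm+\Pi^*e_\mp .
$$
Consequently $\|h-c_0h^{as}(1)\|_2\le C\ep_0^{-q}\|h\|_2/M$. As $u\not\equiv0$, we have $h\neq0$. It follows that $c_0\ne0$ and $\|h\|_2\le C|c_0|$, which proves the claim.
\eop

\subsection{Asymptotics of $Z^a$. End of the proof of Theorem \ref{main}.}

For $|\ep|\le\ep_0$ and $h\in\mathcal H$ with $\|h-{\bf1}\|_2\le C/M$, put
$$
\Psi(\ep,h)=a\log\frac{\tilde z}z+\log\frac{2-(1+a)\eta}{2-(1-a)\eta},\qquad
\tilde z=z+\phi_+'(0),\quad\eta=\frac{\ep\,h_+'(0)}{\tilde z\,h_+(0)},
$$
where $\phi_+$ is taken at the given $\ep$. We have $|\tilde z/z-1|\le C/M^2$ and $|\eta|\le C/(M^2q)$. Both logarithms are therefore evaluated near $1$, and we use the principal branch. The derivative of the second logarithm with respect to $\eta$ is
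$$
\frac{-4a}{(2-(1+a)\eta)(2-(1-a)\eta)},
$$
which has modulus at most $2|a|$. Hence $|\Psi|\le|a|$. The function
$$
\Psi\bigl(\ep,h^{as}(\ep)\bigr)=\sum_{j\ge1}\Psi_j\ep^j
$$
is holomorphic for $|\ep|\le\ep_0$, and Cauchy's inequalities give $|\Psi_j|\le|a|\ep_0^{-j}$.

By (\ref{Zh}), $Z^a=c(a)(z/2)^a\exp\Psi(1,h/c_0)$. By Proposition \ref{approx} and the bound on the derivative, $\Psi(1,h/c_0)$ differs from $\Psi(1,h^{as}(1))$ by at most $|a|\ep_0^{-q}$. Since $\ep_0\ge2$ and $q\ge2K$, we obtain
\begin{equation}\label{pre}
Z^a=c(a)\Bigl(\frac z2\Bigr)^a\exp\Bigl(\sum_{j<2K}\Psi_j+R_K\Bigr),\qquad|R_K|\le3|a|\ep_0^{-2K}.
\end{equation}
Now $q\le3(K+|a|)$. So, whenever $r\ge6M(K+|a|)$, formula (\ref{pre}) holds with
\begin{equation}\label{pre2}
|R_K|\le|a|\bigl(9M(K+|a|)/r\bigr)^{2K}.
\end{equation}

The coefficients $\Psi_j$ are obtained by iterating (\ref{phi}) and the equation $h={\bf1}+\mathcal Lh$ as power series in $\ep$. Terms of order less than $q$ are not affected by the truncation of $Y$ and $S$. Therefore, for a fixed list of labels and $j<2K$, the coefficient $\Psi_j$ is a polynomial in $a$ that does not depend on $q$.

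We can now restore the excluded values of $a$. In the open disc $6M(K+|a|)<r$, the meromorphic function $Z^a/(c(a)(z/2)^a)$ is bounded and bounded away from zero outside a discrete set. It is thus holomorphic and free of zeros, and (\ref{pre2}) extends to the whole disc by continuity.

\begin{prop}\label{coef}
For $j<2K$ we have $\Psi_j=0$ if $j$ is odd, and $\Psi_j=F_{j/2}$ if $j$ is even.
\end{prop}

This is proved in Appendix B. It yields (\ref{exp}) with $C_0=9M$.

It remains to compute $F_1=\Psi_2$. Since $\mathcal L=O(\ep^2)$, we have $\eta=O(\ep^3)$ for $h=h^{as}(\ep)$. Moreover
$$
S^o_\pm(\zeta)=\frac{\beta_\pm}{2\zeta}+O(\zeta^{-3}),\qquad
\frac1{\xi_\pm}=\frac1{p_{\pm1}t}-\frac{p_{\pm3}}{3p_{\pm1}^2}\,t+O(t^3).
$$
Hence (\ref{phi}) gives
$$
\phi_+'(0)=-\ep^2\Bigl(\frac{\beta_+p_3}{6p_1^2}+\frac{\beta_-}{2p_{-1}}\Bigr)+O(\ep^4).
$$
Multiplying by $a/z$ and inserting $\beta_+=(a^2-1)/4$ and $\beta_-=(b^2-1)/4$, we obtain (\ref{F1}). Theorem \ref{main} is proved.

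\section{The discrete logarithm and Green's function.}\label{s4}

In this section the labels are unit vectors, so that $p_{-1}=\bar z$. The nonlinear discrete logarithm is $L=\lim_{a\to0}(Z^a-1)/a$; see \cite{AB,BI}. For even $N$ and $0<a<2$, the circle centred at $Z^a$ has radius $\varrho=|\tilde Z^a-Z^a|$, where $\tilde Z^a$ corresponds to the list with one more label $\alpha$. The derivative $\ell=\partial_a\varrho|_{a=1}$ is, up to normalization, Kenyon's Green's function \cite{Ken,BMS}.

On the square grid, the leading terms of $L$ and $\ell$ were derived in \cite{BI} with errors $O(r^{-2}\log r)$ and $O(r^{-1}\log r)$, respectively. For $\ell$ the error $O(r^{-2})$ is known when the angles of the rhombi are bounded away from $0$ and $\pi$ \cite{Ken,Bue1}. The following result needs no such hypothesis.

\begin{theorem}\label{log}
As $|z|\to\infty$, with absolute implied constants,
\begin{align*}
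L&=\log\frac z2+\gamma+\frac{p_3}{24z^3}-\frac{1+2(-1)^N}{8|z|^2}+O(|z|^{-4}),\\
\varrho&=a\,c(a)\,2^{-a}|z|^{a-1}\bigl(1+O(|z|^{-2})\bigr),\\
\ell&=\log|z|+\gamma+\log2+O(|z|^{-2}),
\end{align*}
where $\gamma$ is Euler's constant.
\end{theorem}

\noindent{\it Proof.}
Take $K=2$ in (\ref{exp}). The first formula follows on dividing $\log Z^a$ by $a$ and letting $a\to0$, because $\log c(a)=\gamma a+O(a^3)$.

Next let $N$ be even and $|a|\le2$. By Lemma \ref{rot}, $|p_3|\le C|z|$. So (\ref{exp}) and (\ref{F1}) give
$$
\frac{\tilde Z^a}{Z^a}=\Bigl(1+\frac\alpha z\Bigr)^a\exp\Bigl(-\frac{a(a-1)}{2|z|^2}+O\bigl(|a||z|^{-3}\bigr)\Bigr),
$$
and therefore
$$
\tilde Z^a-Z^a=\alpha\,a\,c(a)\,2^{-a}z^{a-1}\exp\Bigl(\frac{a-1}2\Bigl(\frac\alpha z-\frac{\bar\alpha}{\bar z}\Bigr)+O(|z|^{-2})\Bigr).
$$
For real $a$ the explicit term in the exponent is purely imaginary, and this proves the second formula. The error term is holomorphic in $a$, so its derivative at $a=1$ is also $O(|z|^{-2})$. Finally, $\varrho=1$ at $a=1$, and the logarithmic derivative of $a\,c(a)2^{-a}$ at this point is $\gamma+\log2$.
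\eop

\section{Appendix A. Proof of Proposition \ref{bessel}.}

(a) Equation (\ref{ric}) is equivalent to $y_2=-\beta/2$ and
$$
2y_j=-(j-1)y_{j-1}+\sum_{i=2}^{j-2}y_iy_{j-i},\qquad j\ge3 .
$$
Let $m_j=\sum_{2\le i\le j}|y_i|(4q)^{-i}$, with $m_1=0$. For $2\le j\le q$ we get $2m_j\le\frac1{16}+\frac14m_{j-1}+m_{j-1}^2$. By induction $m_q\le1/16$. This gives the bounds for $Y$, $Y^e$ and $S^o$.

For $S^e$, take the odd part of (\ref{ric}) for the formal solution $y$. It reads $(y^e)'=2y^o(1-y^e)$. Thus $S^e$ is a truncation of the formal series $-\frac12\log(1-y^e)$, and it involves only the $y_j$ with $j\le q$. The sum of the moduli of its terms at $|\zeta|=4q$ is at most $-\frac12\log(1-m_q)\le1/16$. Since $S^e$ begins with $\zeta^{-2}$, the bound follows.

\medskip
(b) The residual $D=Y'+Y^2-2Y-\beta\zeta^{-2}$ contains only powers $\zeta^{-j}$ with $j>q$. The sum of the moduli of its terms at $|\zeta|=4q$ is at most $m_q/4+m_q^2<1$. Hence $|D(\zeta)|\le(4q/|\zeta|)^{q+1}$ for $|\zeta|\ge4q$.

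Fix $\zeta_0$ with $|\arg\zeta_0|\le3\pi/2-\vartheta$. Choose an angle $\psi$ with $|\psi|\le\pi/2-\vartheta/2$ and $|\arg\zeta_0-\psi|\le\pi-\vartheta/2$, and put $\kappa=\sin(\vartheta/4)$. Then $\cos\psi\ge\kappa$. On the ray $\zeta=\zeta_0+se^{i\psi}$, $s\ge0$, we have $|\zeta|\ge\kappa(|\zeta_0|+s)$, and $\arg\zeta$ tends to $\psi$. If $|\zeta_0|\ge Cq$ with $C$ large, then on this ray
$$
|Y|\le\frac\kappa8,\qquad|D|\le\Omega(s):=\Bigl(\frac{4q}{\kappa(|\zeta_0|+s)}\Bigr)^{q+1}\le\frac{\kappa^2}8 .
$$
The function $Y+\rho$ solves (\ref{ric}) on the ray provided that
$$
\rho(\zeta)=\int_\zeta^{\infty}e^{2(\zeta-\zeta')}\,\bigl(2Y\rho+\rho^2+D\bigr)(\zeta')\,d\zeta' .
$$
The exponential kernel has $L^1$-norm at most $1/(2\kappa)$, and $\Omega$ is decreasing. So the right side is a contraction of the set of continuous functions with $|\rho|\le\Omega/\kappa$. Let $\rho$ be its fixed point.

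Then $\exp\bigl(-\zeta+S(\zeta)-\int_\zeta^\infty\rho\bigr)$ solves (\ref{ode}) and is asymptotic to $e^{-\zeta}$ along the ray. The recessive solution with this normalization is unique, so this function is $w$. At $\zeta_0$ we obtain
$$
|\rho_2|\le\frac{\Omega(0)}\kappa,\qquad|\rho_1|\le\frac1\kappa\int_0^\infty\Omega(s)\,ds=\frac4{\kappa^2}\Bigl(\frac{4q}{\kappa|\zeta_0|}\Bigr)^q .
$$
Both are at most $(Cq/|\zeta_0|)^q$ after enlarging $C$.
\eop

\section{Appendix B. Proof of Proposition \ref{coef}.}

Fix the list of labels. Both $\Psi_j$ and $F_k$ are polynomials in $a$, so it suffices to prove the statement for odd integers $a\ge6K+3$.

Repeat the list $m$ times, where $m$ is odd. This preserves $b$ and the conditions (\ref{adm}), and it multiplies $r$ and every $p_k$ by $m$. System (\ref{phi}) is invariant under multiplication of $\xi_\pm$, $\phi_\pm$ and $\ep$ by $m$, and so are $\zeta_\pm$, $\tilde z/z$ and $\eta$. Hence $\Psi_j$ is replaced by $m^{-j}\Psi_j$. By (\ref{pre}) and (\ref{pre2}), the value of the power function for the repeated list satisfies
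\begin{equation}\label{m1}
Z^a=c(a)\Bigl(\frac{mz}2\Bigr)^a\exp\Bigl(\sum_{j<2K}\Psi_jm^{-j}+O(m^{-2K})\Bigr),\qquad m\to\infty .
\end{equation}
We now compute the same expansion algebraically.

\medskip\noindent{\it Step 1: a ratio of characters.}
Let $s_{[\lambda;\mu]}$ be the character of $GL_N$ with highest weight $(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1)$, evaluated at the labels. Let $\Delta_l=(l,l-1,\dots,1)$. For large $N$, the exponents in (\ref{G}) are distinct integers. In increasing order they begin with $(b-1)/2$ steps of length two, continue with steps of length one up to $2k+1$, and end with $(a-1)/2$ steps of length two.

By Cramer's rule, $Z^a$ is $(-1)^{(a-1)/2}$ times the ratio of two confluent alternants. The numerator omits the exponent $2k$, which leaves $(a+1)/2$ final steps of length two. The denominator omits $2k+a$, which leaves $(a-3)/2$ such steps. Weyl's character formula gives
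\begin{equation}\label{schur}
Z^a=(-1)^{(a-1)/2}\;\frac{s_{[\Delta_{(a+1)/2};\,\Delta_{(b-1)/2}]}}{s_{[\Delta_{(a-3)/2};\,\Delta_{(b-1)/2}]}},
\end{equation}
provided that the denominator is nonzero. For large $m$ this will follow from Step 2.

\medskip\noindent{\it Step 2: expansion of the characters.}
We use Koike's formula \cite{Koi}: if $\ell(\lambda)+\ell(\mu)\le N$, then
\begin{equation}\label{koike}
s_{[\lambda;\mu]}=\sum_\kappa(-1)^{|\kappa|}s_{\lambda/\kappa}(\alpha_1,\dots,\alpha_N)\,s_{\mu/\kappa'}(\alpha_1^{-1},\dots,\alpha_N^{-1}).
\end{equation}
The other facts about Schur functions that we need are in \cite[Chapter I]{Mac}.

All hook lengths of $\Delta_l$ are odd. By the Murnaghan--Nakayama rule, $s_{\Delta_l}$ is therefore a polynomial in the odd power sums. The same is true of $s_{\Delta_l/\kappa}$, since skewing acts as a differential operator in the power sums. Let $d_{l,\lambda}$ be the value of $s_{\Delta_l/\lambda}$ at the power sums $(1,0,0,\dots)$. Separating $p_1$ from the other power sums, we get
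\begin{equation}\label{split}
s_{\Delta_l/\kappa}(\alpha_1,\dots,\alpha_N)=\sum_\lambda d_{l,\lambda}\;p_1^{|\Delta_l|-|\lambda|}\,s^+_{\lambda/\kappa},
\end{equation}
and similarly for the inverse labels. We claim that
\begin{equation}\label{dH}
d_{l,\lambda}=d_{l,\emptyset}\,H_\lambda(2l+1)\qquad\text{if }\ell(\lambda)\le l+1 .
\end{equation}
The ratio $d_{l,\lambda}/d_{l,\emptyset}$ is a value of a shifted Schur function of Okounkov and Olshanski \cite{OO}, but we compute it directly.

Let $\pi_n(y)=y(y-1)\cdots(y-n+1)$ and $s_i=l+1-i$. The Jacobi--Trudi formula gives
$$
d_{l,\lambda}=\det\Bigl[\frac{\pi_{\lambda_j+s_j}(2s_i)}{(2s_i)!}\Bigr]_{i,j=1}^{l+1}.
$$
Replace the values at $2s_i$ in the $i$-th row by the divided differences at the points $0,2,\dots,2s_i$. This is a triangular operation on the rows, and it multiplies the determinant by a factor independent of $\lambda$. We have $\sum_n\pi_n(y)x^n/n!=(1+x)^y$, and the divided difference of $(1+x)^y$ at $y=0,2,\dots,2s$ is $x^s(1+x/2)^s/s!$. Hence the divided difference of $\pi_{s+n}$ equals
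$$
\frac{(s+n)!}{s!}\binom sn2^{-n}=H_n(2s+1),
$$
and it vanishes for $n<0$. The new matrix is $\bigl[H_{\lambda_j-j+i}(2l+3-2i)\bigr]$. In the columns with $j>\ell(\lambda)$ it has ones on the diagonal and zeros above it. Its determinant is thus $H_\lambda(2l+1)$, which equals $1$ for $\lambda=\emptyset$. This proves (\ref{dH}).

By (\ref{koike})--(\ref{dH}), if $l,l'\ge3K$, then
$$
\frac{s_{[\Delta_l;\Delta_{l'}]}}{d_{l,\emptyset}\,d_{l',\emptyset}\;p_1^{|\Delta_l|}\,p_{-1}^{|\Delta_{l'}|}}
$$
is a finite sum that agrees with $T(2l+1,2l'+1)$ in all degrees greater than $-2K$. Indeed, only terms with $|\lambda|+|\mu|<3K$ contribute to these degrees. In particular this quotient tends to $1$ as $m\to\infty$.

\medskip\noindent{\it Step 3: comparison.}
Insert the last result into (\ref{schur}) and note that $|\Delta_{(a+1)/2}|-|\Delta_{(a-3)/2}|=a$. By (\ref{F}),
$$
Z^a={\rm const}\cdot(mz)^a\exp\Bigl(\sum_{k<K}F_km^{-2k}+O(m^{-2K})\Bigr),
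$$
with a constant independent of $m$. Comparison with (\ref{m1}) proves the proposition.
\eop

\section{Appendix C. The case of one direction.}

The coordinate axes already show that Theorem \ref{main} cannot be improved except in the constant. Let all labels equal $1$, and let $N=n$ be odd. Then $z=n$, and (\ref{axis}) gives
\begin{equation}\label{gam}
\frac{Z^a}{c(a)(n/2)^a}=\Bigl(\frac n2\Bigr)^{-a}\,\frac{\Gamma\bigl((n+1+a)/2\bigr)}{\Gamma\bigl((n+1-a)/2\bigr)} .
\end{equation}
Stirling's series \cite[\S5.11]{DLMF} and the uniqueness of asymptotic expansions yield
$$
F_k=-\frac{4^k\,\mathrm B_{2k+1}\bigl((1+a)/2\bigr)}{k(2k+1)\,n^{2k}},
$$
where $\mathrm B_j$ is the Bernoulli polynomial. In particular $F_1=-a(a^2-1)/(6n^2)$, in agreement with (\ref{F1}). Also, $n^{2K}(R_K-F_K)\to0$ as $n\to\infty$ for fixed $a$ and $K$. We draw four conclusions.

\begin{itemize}
\item The right side of (\ref{gam}) vanishes at $a=n+1$. So the range of exponents in Theorem \ref{main} can be enlarged by at most a constant factor.
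\item For fixed $K$ and $a\to\infty$, we have $n^{2K}F_K\sim-a^{2K+1}/(2K(2K+1))$. So the power of $|a|$ in (\ref{exp}) is exact.
\item For fixed $a\notin\Z$ and $K\to\infty$, the asymptotics of the Bernoulli polynomials \cite[\S24.11]{DLMF} give
$$
n^{2K}|F_K|\sim\frac{2|\sin\pi a|\,(2K-1)!}{\pi^{2K+1}} .
$$
So the series diverges, and $K$ cannot be replaced by $o(K)$ in the bracket of (\ref{exp}).
\item If $n\to\infty$ and $a^3/n^2\to\kappa$, then (\ref{exp}) with $K=2$ shows that the quotient (\ref{gam}) tends to $e^{-\kappa/6}$. So the condition $|a|=o(|z|^{2/3})$ for $Z^a\sim c(a)(z/2)^a$ cannot be weakened to $|a|=O(|z|^{2/3})$.
\end{itemize}

\end{document}
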